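\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ug{{\mathbf u}}
\def\ch{\mathrm{ch}_{\frac32}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{im}}
\def\call{{\cal L}}
\def\calb{{\cal B}}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.2cm}}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf RANK ONE MATRICES AND THE JACOBIAN}\\[2mm]
{\large\bf OF THE COVERING OF NONCOMMUTATIVE 3-SPHERES}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the formula of Connes and Dubois-Violette for the Jacobian of the covering of a noncommutative $3$-sphere by a noncommutative nilmanifold. We describe the underlying elliptic curve as the locus where two $2\times2$ matrices of linear forms have rank one. The defining unitary of the sphere then splits into two partial isometries, and the Jacobian is the difference of the area forms of two maps of degree two from the curve to the projective line. An addition formula for $\wp$ shows that this difference is constant along the real circles of the curve, which produces the period. Its value on a transverse circle is the derivative of the rational function. The proof needs no $\theta$-functions, no machine computation and no genericity assumption.
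\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a volume form is a Hochschild cycle, and the Jacobian of a map is found by pairing the image of such a cycle with cocycles. The $3$-spheres $S^3_\ug$ introduced by Connes and Dubois-Violette in \cite{I} are a demanding test of this idea. Their algebras are quotients of Sklyanin algebras, and their volume form is the component $\ch(U)$ of the Chern character of a unitary $2\times 2$ matrix $U$.

The central result of \cite{CD} concerns a homomorphism $\theta$ from the algebra of $S^3_\ug$ to a twisted cross-product of an elliptic curve $F$ by a translation $\sigma$. It states that
\begin{equation}\label{main}
\langle \ch(U),\tau_h\rangle=6\pi\,\Omega\int_{F(0)}h\,dR ,
\end{equation}
where $\tau_h$ is the fundamental cocycle weighted by a central element $h$, $\Omega$ is a period of $F$, $F(0)$ is a circle in $F$, and $R$ is an explicit rational function. The formula was discovered, with the help of a computer, from a sum of $1440$ integrals of rational expressions in $\theta$-functions. The detailed proofs are in \cite{II}. They start from Sklyanin's representations \cite{Sk}, eliminate the $\theta$-functions in stages, and end by recasting the computation in a rational differential calculus. See also the lectures \cite{Be}.

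We shall prove (\ref{main}) without expanding $\ch(U)$ into monomials. The point is that
$$\theta(U)=v+w^*,$$
where $v$ and $w$ are partial isometries of degree one whose ranges are given by two holomorphic maps $a,b:F\to P_1(\mathbb C)$. This yields the existence of $\theta$ at once (Proposition \ref{theta}). It also shows that the pairing is the integral of $h$ against the difference of the Fubini--Study forms pulled back by $b$ and by $a$ (Proposition \ref{pair}). That difference depends on only one of the two real coordinates of $F$ (Lemma \ref{inv}), and we evaluate it on $F(0)$ (Lemma \ref{eval}). The result is Theorem \ref{vol}.

The curve, the homomorphism $\theta$, the cocycle $\tau_h$, the formula (\ref{main}) and the description of $\sigma$ as a product of two involutions are all due to \cite{CD}. The geometric data of the Sklyanin algebra were determined in \cite{SS}. Two ingredients of our argument have precedents elsewhere. The splitting of $\theta(U)$ is a unitary version of the factorised form of Sklyanin's $L$-operator, for which see \cite[(2.13)]{KZ}, and the pair $(a,b)$ parametrises a symmetric biquadratic curve of the kind used by Baxter \cite{Ba}. The reduction of a three-dimensional winding number to Chern numbers of projections is familiar in Floquet theory \cite{RLBL,SSB}. Proposition \ref{pair} is a version of it weighted by $h$.

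From \cite{I,CD,II} we take only definitions, and everything needed about them is proved below. Besides basic facts on curves of genus one, we use two classical properties of the Weierstrass function of a lattice $\Lambda$ (cf.\ \cite[Ch.~XX]{WW}). First, every holomorphic map $\mathbb C/\Lambda\to P_1(\mathbb C)$ of degree two is a M\"obius transform of $\wp(z-z_0)$ for some $z_0$. Second,
\begin{equation}\label{add}
\frac{\wp'(z)\,\wp'(z')}{(\wp(z)-\wp(z'))^2}=\wp(z-z')-\wp(z+z').
\end{equation}

\section{The Sphere $S^3_\ug$ and its Elliptic Curve}

Throughout, $(k,\ell,m)$ is a cyclic permutation of $(1,2,3)$. Let $e_0=1$, and let $e_1,e_2,e_3$ be $i$ times the Pauli matrices, so that $e_k^*=-e_k$, $e_k^2=-1$ and $e_\ell e_m=-e_me_\ell=-e_k$. For $M=\sum M_\mu e_\mu\in M_2(\mathbb C)$ the determinant, the adjugate and the Hilbert--Schmidt norm are
\begin{equation}\label{quat}
\det M=\sum M_\mu^2,\qquad M^\sharp=M_0-\sum M_ke_k,\qquad \|M\|^2=2\sum|M_\mu|^2 .
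\end{equation}

Let $\ug=(\varphi_1,\varphi_2,\varphi_3)$ and $\varphi_0=0$. The $*$-algebra $C_{\rm alg}(S^3_\ug)$ is generated by selfadjoint elements $x^0,\dots,x^3$, subject to the condition that
$$U=\sum e^{i\varphi_\mu}e_\mu\,x^\mu$$
be unitary. The traceless parts of $UU^*$ and $U^*U$ give six homogeneous relations,
\begin{equation}\label{relx}
\begin{split}
\cos\varphi_k\,[x^0,x^k]_-&=i\sin(\varphi_\ell-\varphi_m)\,[x^\ell,x^m]_+,\\
\cos(\varphi_\ell-\varphi_m)\,[x^\ell,x^m]_-&=-i\sin\varphi_k\,[x^0,x^k]_+ .
\end{split}
\end{equation}

Formula (\ref{main}) is stated in \cite{CD} for generic angles in $[0,\frac\pi2]$ which are in cyclic order. A cyclic permutation of the $e_k$ is an inner automorphism of $M_2(\mathbb C)$, so we may relabel the indices and assume
\begin{equation}\label{order}
0<\varphi_1<\varphi_2<\varphi_3<\tfrac\pi2 .
\end{equation}
This is our only hypothesis. Put $t_k=\tan\varphi_k$, $s_k=1+t_\ell t_m$ and
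$$r_1=t_3-t_2,\quad r_2=t_3-t_1,\quad r_3=t_2-t_1,\quad r=r_1r_2r_3 .$$
All these numbers are positive, and
\begin{equation}\label{ss}
s_m-s_\ell=(-1)^k\,t_kr_k ,
\end{equation}
so that $s_1>s_2>s_3$. Define
\begin{equation}\label{rho}
\rho_0=\sqrt r,\quad \rho_1=\frac{\sqrt{r_1}}{\cos\varphi_1},\quad
\rho_2=\frac{i\sqrt{r_2}}{\cos\varphi_2},\quad \rho_3=\frac{\sqrt{r_3}}{\cos\varphi_3}.
\end{equation}
Then $\rho_0\rho_k\cos\varphi_k=i\rho_\ell\rho_m\sin(\varphi_\ell-\varphi_m)$. In the generators $Y_\mu=x^\mu/\rho_\mu$, which up to a common factor are those of \cite[Section 4]{CD}, the relations (\ref{relx}) therefore become
\begin{equation}\label{rely}
[Y_0,Y_k]_-=[Y_\ell,Y_m]_+,\qquad [Y_\ell,Y_m]_-=t_k\tan(\varphi_\ell-\varphi_m)\,[Y_0,Y_k]_+ .
\end{equation}
We denote by $Z_\mu$ and $X_\mu=\rho_\mu Z_\mu$ the homogeneous coordinates on $P_3(\mathbb C)$ given by $Y_\mu$ and $x^\mu$.

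The curve $F=F_\ug$ is defined by
\begin{equation}\label{curve}
\frac{Z_0^2-Z_1^2}{s_1}=\frac{Z_0^2-Z_2^2}{s_2}=\frac{Z_0^2-Z_3^2}{s_3}.
\end{equation}
Since $0,s_1,s_2,s_3$ are distinct, $F$ is a smooth quartic of genus one, and at most one coordinate vanishes at each of its points. Differentiating (\ref{curve}) in the chart $Z_0=1$ shows that
$$\omega=\frac{Z_0\,dZ_k-Z_k\,dZ_0}{s_k\,Z_\ell Z_m}$$
is independent of $k$, and hence holomorphic. We identify $F$ with $\mathbb C/\Lambda$ by means of $z=x+iy=\int_o\omega$, where $o=(1,1,1,1)$, and write a dot for $d/dz$. For any local holomorphic lift of $F$ to $\mathbb C^4$,
\begin{equation}\label{wr}
Z_0\dot Z_k-Z_k\dot Z_0=s_kZ_\ell Z_m,\qquad
Z_\ell\dot Z_m-Z_m\dot Z_\ell=(s_m-s_\ell)Z_0Z_k .
\end{equation}
The second equality follows from the first and from the relation $s_mZ_\ell^2-s_\ell Z_m^2=(s_m-s_\ell)Z_0^2$.

Let $I_\mu$ change the sign of $Z_\mu$. It changes the sign of $\omega$, so it is a \emph{symmetry}, that is, a map $z\mapsto{\rm const}-z$. The products $I_\ell I_m$ are thus translations of order two.

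Complex conjugation of the $Z_\mu$ is $z\mapsto\bar z$. The equations
$$s_1Z_j^2=s_jZ_1^2+(s_1-s_j)Z_0^2,\qquad j=2,3,$$
have positive coefficients and show that the real points of $F$ form two circles, distinguished by the sign of $Z_2Z_3$. The lattice $\Lambda$ is therefore rectangular. The circle $Z_2Z_3>0$ contains $o$, and is $C=\{y=0\}$.

The set $\{I_0Z=\bar Z\}$ is the fixed set of a map $z\mapsto{\rm const}-\bar z$, and it contains the point $(0,\sqrt{s_1},\sqrt{s_2},\sqrt{s_3})$. Its components are thus circles $x={\rm const}$. We let $F(0)$ be either of them. We orient $C$ by $x$ and $F(0)$ by $y$, so that $F=C\times F(0)$.

\section{Two Matrices of Rank One}

Consider the linear isomorphisms from $\mathbb C^4$ to $M_2(\mathbb C)$ obtained from $U$ and $U^*$,
$$A=\sum e^{i\varphi_\mu}e_\mu X_\mu,\qquad B=\sum e^{-i\varphi_\mu}e_\mu^*X_\mu .$$

\begin{lemma}\label{rank}
The curve $F$ is the locus $\det A=\det B=0$. The maps $a=\im A$ and $b=\im B$ from $F$ to $P_1(\mathbb C)$ have degree two, and the pair $(a,b)$ is injective.
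\end{lemma}

\begin{proof}
By (\ref{quat}) and (\ref{rho}) the two determinants are
$$rZ_0^2+r_1(1\pm it_1)^2Z_1^2-r_2(1\pm it_2)^2Z_2^2+r_3(1\pm it_3)^2Z_3^2 .$$
They both vanish if and only if
\begin{gather}
rZ_0^2+r_1(1-t_1^2)Z_1^2-r_2(1-t_2^2)Z_2^2+r_3(1-t_3^2)Z_3^2=0,\label{E1}\\
t_1r_1Z_1^2-t_2r_2Z_2^2+t_3r_3Z_3^2=0.\label{E2}
\end{gather}
The sum $r_1f_1-r_2f_2+r_3f_3$ equals $0$ for $f_k=1$ or $t_k$, and equals $r$ for $f_k=t_k^2$ or $s_k$. Also $t_ks_k=t_k+t_1t_2t_3$. Hence these two independent linear equations in the $Z_\mu^2$ are solved by $(1,1,1,1)$ and $(0,s_1,s_2,s_3)$. These vectors also span the solutions of (\ref{curve}), which proves the first assertion.

A fibre of $a$ is the intersection of the quadric $\det B=0$ with a line of one ruling of the quadric $\det A=0$. So $a$ has degree two, and likewise $b$. If $(a,b)$ took the same value at two points, then $A$ and $B$ would be singular on the whole line joining them. But $F$ contains no line.
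\end{proof}

The correspondence $\sigma$ of the quadratic algebra consists by definition of the pairs $(Z,Z')$ on which the relations (\ref{rely}) vanish as bilinear forms. Equivalently, $A(Z)B(Z')$ and $B(Z)A(Z')$ are scalar matrices. For $Z\in F$ these products are singular, so the condition is that both vanish. This says that $Z'\in F$ and
\begin{equation}\label{sig}
b(Z')=\ker A(Z),\qquad a(Z')=\ker B(Z).
\end{equation}

\begin{proposition}\label{sigma}
For each $Z\in F$ the equations (\ref{sig}) have a unique solution $Z'=\sigma(Z)$. The map $\sigma$ is a translation $z\mapsto z+\eta$ with $\eta$ real.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{rank}. Both $a$ and $b$ are M\"obius transforms of translates of the even function $\wp$. Hence $b=g\circ a\circ I$ for a symmetry $I$ and some $g\in PGL_2(\mathbb C)$.

Conjugation by $e_k$ changes the signs of $e_\ell$ and $e_m$, so
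$$a\circ I_\ell I_m=e_k\circ a,\qquad b\circ I_\ell I_m=e_k\circ b .$$
Since $I$ commutes with translations of order two, $g$ commutes with each $e_k$ in $PGL_2(\mathbb C)$. Thus $ge_kg^{-1}=\pm e_k$, and the product of the three signs is $+1$ because $e_1e_2e_3=1$. It follows that $g$ is the class of one of the $e_\mu$. Composing $I$ with some $I_\ell I_m$ if necessary, we get $b=a\circ I$, and then also $a=b\circ I$.

The kernel of a $2\times2$ matrix of rank one is the image of its adjugate. By (\ref{quat}) we therefore have $\ker A=a\circ I_0$ and $\ker B=b\circ I_0$. So the translation $\sigma=I\circ I_0$ solves (\ref{sig}).

Finally, the relations (\ref{rely}) vanish on the pair $Z=o$, $Z'=(-1,1,1,1)$. Both points lie on $C$, so $\eta$ can be taken real.
\end{proof}

In the terminology of \cite{CD}, every $\ug$ satisfying (\ref{order}) is thus even.

\section{The Cross-Product and the Covering of $S^3_\ug$}

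Let $\call$ be the restriction of ${\cal O}(1)$ to $F$, with the hermitian metric for which $\sum|X_\mu|^2=1$. The twisted cross-product $\calb=C^\infty(F)\times_{\sigma,\call}\mathbb Z$ is a $\mathbb Z$-graded $*$-algebra. Its part of degree $n\ge0$ consists of the elements $\xi W^n$, where $\xi$ is a smooth section of $\call\otimes\sigma^*\call\otimes\dots\otimes(\sigma^{n-1})^*\call$, and its part of degree $-n$ consists of their adjoints. The product is determined by
\begin{equation}\label{rules}
\begin{gathered}
(\xi W^n)(\xi' W^{n'})=\big(\xi\otimes(\xi'\circ\sigma^n)\big)W^{n+n'},\\
(\xi W^n)(\xi' W^n)^*=\xi\overline{\xi'},\qquad
(\xi' W^n)^*(\xi W^n)=(\overline{\xi'}\xi)\circ\sigma^{-n}.
\end{gathered}
\end{equation}
One may allow rapidly decreasing infinite sums without changing anything below.

We regard a function $h\in C^\infty(F(0))$ as a function of $y$ on $F$. It is then central in $\calb$, since $\eta$ is real. In the generic case, where $\sigma$ has infinite order, there are no other central elements. Indeed $\sigma^n$ then has no fixed point for $n\neq0$, so an element commuting with $C^\infty(F)$ has degree zero. If it also commutes with all $\xi W$, it is a $\sigma$-invariant function, and the orbits of $\sigma$ are dense in the circles $y={\rm const}$.

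The entries of $A$ and $B$ are sections of $\call$. We define two elements of degree one of $M_2(\calb)$,
$$v=\tfrac1{\sqrt2}\,AW,\qquad w=\tfrac1{\sqrt2}\,BW ,$$
and we let $p,q\in M_2(C^\infty(F))$ be the orthogonal projections on the lines $a$ and $b$.

\begin{proposition}\label{theta}
One has
\begin{equation}\label{pi}
vv^*=p,\quad v^*v=1-q,\quad ww^*=q,\quad w^*w=1-p,\quad vw=wv=0 .
\end{equation}
The formula $\sqrt2\,\theta(x^\mu)=X_\mu W+(X_\mu W)^*$ defines a unital $*$-homomorphism $\theta:C_{\rm alg}(S^3_\ug)\to\calb$, and $\theta(U)=v+w^*$.
\end{proposition}

\begin{proof}
The matrix $A$ has rank one and $\|A\|^2=2$. Hence $\frac12AA^*=p$, and $\frac12A^*A$ is the projection on $(\ker A)^\perp=(b\circ\sigma)^\perp$. By (\ref{rules}) this gives the first two equalities. The next two follow in the same way from $B$, and $vw=wv=0$ is a restatement of (\ref{sig}). The proposed images of the $x^\mu$ are selfadjoint and send $U$ to $v+w^*$, which is unitary by (\ref{pi}).
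\end{proof}

A hermitian connection $\nabla$ on $\call$ extends the vector fields $\partial_x,\partial_y$ to $*$-derivations $\delta_1,\delta_2$ of $\calb$, by $\delta_1(\xi W)=(\nabla_x\xi)W$ and $\delta_2(\xi W)=(\nabla_y\xi)W$. In \cite{CD} the connection has constant curvature, but any choice will do here. Let $\delta_3$ be multiplication by $in$ in degree $n$. Let $\tau$ be the trace on $\calb$ which vanishes in nonzero degrees and is given on functions by $\tau(f)=2\pi\int_Ff\,dx\,dy$. For central $h$ the cocycle of \cite{CD} is
$$\tau_h(a_0,a_1,a_2,a_3)=\sum\epsilon_{ijk}\,\tau\big(h\,a_0\,\delta_i(a_1)\,\delta_j(a_2)\,\delta_k(a_3)\big).$$
It is paired, through $\theta$, with the volume form
\begin{equation}\label{chern}
\ch(U)=-\tfrac14\tr\big(U\otimes U^*\otimes U\otimes U^*-U^*\otimes U\otimes U^*\otimes U\big).
\end{equation}

The numerical constant in (\ref{main}) depends on two conventions. First, \cite{CD} does not specify the scale of the invariant vector fields and volume form. Only the value of the form on the two fields matters, and we have set it equal to $2\pi$, the period of the flow of $\delta_3$. Second, the factor $-\frac14$ in (\ref{chern}) is absent from the general definition in \cite[Section 2]{CD}, but is implicit in the expanded formula of \cite[Section 7]{CD}, where (\ref{main}) is stated. Indeed (\ref{chern}) expands to that formula,
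\begin{multline*}
-\sum\epsilon_{\alpha\beta\gamma\delta}\cos(\varphi_\alpha-\varphi_\beta+\varphi_\gamma-\varphi_\delta)\,x^\alpha\otimes x^\beta\otimes x^\gamma\otimes x^\delta\\
+i\sum\sin2(\varphi_\mu-\varphi_\nu)\,x^\mu\otimes x^\nu\otimes x^\mu\otimes x^\nu .
\end{multline*}
We shall use only the form (\ref{chern}).

\section{The Pairing as a Difference of Two Areas}

Use the affine coordinate on $P_1(\mathbb C)$ to view $a$ and $b$ as elliptic functions. The pullbacks of the Fubini--Study form have the smooth densities
$$f_a=\frac{|\dot a|^2}{(1+|a|^2)^2},\qquad f_b=\frac{|\dot b|^2}{(1+|b|^2)^2}.$$
Writing $p_j=\delta_jp$ and $q_j=\delta_jq$, one has
\begin{equation}\label{fs}
\tr\big(p\,[p_1,p_2]\big)=2if_a,\qquad \tr\big(q\,[q_1,q_2]\big)=2if_b .
\end{equation}
By unitary invariance it is enough to check this at a point where $a=0$. There $p=\left(\begin{smallmatrix}1&\bar a\\ a&0\end{smallmatrix}\right)$ to first order, and the check is immediate.

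\begin{proposition}\label{pair}
For $h\in C^\infty(F(0))$ one has
$$\langle\ch(U),\tau_h\rangle=12\pi\int_Fh\,(f_b-f_a)\,dx\,dy .$$
\end{proposition}

\begin{proof}
Write $U$ for $\theta(U)=v+w^*$. Since $h$ is central, $T(M)=\tau(h\tr M)$ is a trace on $M_2(\calb)$, and it vanishes in nonzero degrees. Put $\alpha_j=U^*\delta_jU=-\alpha_j^*$. From $\delta_jU^*=-\alpha_jU^*$ we get
$$U\,\delta_iU^*\,\delta_jU\,\delta_kU^*=U\alpha_i\alpha_j\alpha_kU^*,\qquad
U^*\,\delta_iU\,\delta_jU^*\,\delta_kU=-\alpha_i\alpha_j\alpha_k .$$
Hence the pairing equals
$$-\tfrac12\sum\epsilon_{ijk}T(\alpha_i\alpha_j\alpha_k)=-\tfrac32\,T\big(\alpha_3[\alpha_1,\alpha_2]\big).$$

By (\ref{pi}), $\alpha_3=i(v^*+w)(v-w^*)=i(1-2q)$. Decompose $\alpha_1$ and $\alpha_2$ into blocks with respect to $q$. The diagonal blocks contribute commutators, which $T$ annihilates. The other blocks are $\beta_j=q\alpha_j(1-q)$ and $-\beta_j^*$. Therefore
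\begin{equation}\label{beta}
\langle\ch(U),\tau_h\rangle=-3i\,T(\beta_1\beta_2^*-\beta_2\beta_1^*).
\end{equation}

Since $qU^*=w$, we have $\beta_j=w\,(\delta_jv+\delta_jw^*)(1-q)$. Differentiate $v=pv$ and $w^*=w^*q$, and use $wp=0$ and $vq=0$. This gives
$$\beta_j=w\,p_j\,v+q\,q_j(1-q),\qquad j=1,2 .$$
The two terms have degrees $2$ and $0$, so their cross terms in $\beta_1\beta_2^*$ have zero trace. Using (\ref{pi}) and the identities $(1-p)p_jp=(1-p)p_j$ and $qq_j(1-q)=qq_j$, we obtain
$$T(\beta_1\beta_2^*)=T\big((1-p)\,p_1p_2\big)+T(q\,q_1q_2).$$
The same holds with the indices exchanged. So (\ref{beta}) equals
$$3i\,T\big(p[p_1,p_2]-q[q_1,q_2]\big),$$
and (\ref{fs}) completes the proof.
\end{proof}

\section{The Period and the Rational Function}

It remains to compute the function $f_b-f_a$ on $F$. The period comes from the following invariance.

\begin{lemma}\label{inv}
The function $f_b-f_a$ depends only on $y$.
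\end{lemma}

\begin{proof}
Let $j$ be complex conjugation of the coordinates $X_\mu$. By (\ref{rho}), $j(Z)=I_2(\bar Z)$. So $j$ preserves $F$, and $z'=j\sigma^{-1}(z)$ is of the form $z'=\gamma-\bar z$ for a constant $\gamma$.

One has $A\circ j=B^*$ and $B\circ j=A^*$. By (\ref{sig}),
$$a\circ j=(\ker B)^\perp=(a\circ\sigma)^\perp,\qquad b\circ j=(\ker A)^\perp=(b\circ\sigma)^\perp .$$
In the affine coordinate the first relation reads $a(z')=-1/\overline{a(z)}$. Differentiating with respect to $\bar z$ gives $\dot a(z')=-\overline{\dot a(z)}\big/\overline{a(z)}^{\,2}$, and hence
$$f_a(z)=-\frac{\dot a(z)\,\dot a(z')}{(a(z)-a(z'))^2}.$$
The right side does not change under M\"obius transformations of $a$. We may thus replace $a$ by some $\wp(z-z_a)$ and apply (\ref{add}):
$$f_a(z)=\wp(z+z'-2z_a)-\wp(z-z').$$
The same formula holds for $b$, with a constant $z_b$ and the same $z'$. In the difference the term $\wp(z-z')$ cancels, and $z+z'=\gamma+2iy$.
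\end{proof}

We can therefore compute on the circle $F(0)$, where complex conjugation is just a change of sign. Put
$$c_1=\tan\varphi_2\,\cot(\varphi_1-\varphi_2)=-\frac{t_2s_3}{r_3},\qquad N=Z_3^2+c_1Z_2^2,\qquad R=t_1\frac{Z_3^2}{N}.$$

\begin{lemma}\label{eval}
On $F(0)$ the function $R$ has no pole, and $f_b-f_a=\frac12\,s_1\,\partial_yR$.
\end{lemma}

\begin{proof}
Take a local holomorphic lift of $F$ to $\mathbb C^4$, and put
$$Q=\sum|X_\mu|^2,\qquad P_{\mu\nu}=X_\mu\dot X_\nu-X_\nu\dot X_\mu .$$
Write $A=\xi\zeta^t$ with holomorphic column vectors $\xi,\zeta$. Then $\|A\|=|\xi|\,|\zeta|$ and $\|A^\sharp\dot A\|=|\det(\xi,\dot\xi)|\,|\zeta|^2$, so that
$$f_a=\frac{|\det(\xi,\dot\xi)|^2}{|\xi|^4}=\frac{\|A^\sharp\dot A\|^2}{4Q^2},\qquad\text{and likewise}\qquad f_b=\frac{\|B^\sharp\dot B\|^2}{4Q^2}.$$
The scalar parts of $A^\sharp\dot A$ and $B^\sharp\dot B$ vanish, because $\det A=\det B=0$ along $F$. Their coefficients of $e_k$ are respectively
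$$e^{i\varphi_k}P_{0k}+e^{i(\varphi_\ell+\varphi_m)}P_{\ell m},\qquad
-e^{-i\varphi_k}P_{0k}+e^{-i(\varphi_\ell+\varphi_m)}P_{\ell m}.$$
Only the cross terms survive in the difference of the squared norms:
\begin{equation}\label{diff}
f_a-f_b=\frac2{Q^2}\sum_k\cos(\varphi_\ell+\varphi_m-\varphi_k)\,\operatorname{Re}\big(P_{0k}\overline{P_{\ell m}}\big).
\end{equation}
With $\Gamma=\cos\varphi_1\cos\varphi_2\cos\varphi_3$, the cosine in (\ref{diff}) equals $\Gamma\,(s_\ell+s_m-s_k)$.

At a given point of $F(0)$, scale the lift so that $Z_0$ is imaginary and the $Z_k$ are real. Then $\Pi=-iZ_0Z_1Z_2Z_3$ is real. By (\ref{rho}), $\rho_0\rho_k\overline{\rho_\ell\rho_m}=(-1)^k\,ir/\Gamma$. Together with (\ref{wr}) and (\ref{ss}) this gives
$$P_{0k}\overline{P_{\ell m}}=\frac r\Gamma\,s_k\,t_kr_k\,\Pi .$$
By (\ref{ss}) again, the sum $\sum_k(s_\ell+s_m-s_k)\,s_k\,t_kr_k$ equals
$$(s_2+s_3-s_1)s_1(s_2-s_3)+(s_1+s_3-s_2)s_2(s_1-s_3)+(s_1+s_2-s_3)s_3(s_1-s_2).$$
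The terms containing $s_2$ cancel, leaving $2s_1s_3(s_1-s_3)=2s_1s_3t_2r_2$. Thus
\begin{equation}\label{num}
f_a-f_b=4\,r\,s_1s_3t_2r_2\,\frac{\Pi}{Q^2}.
\end{equation}

At the same point $Q=-rZ_0^2+\sum r_k(1+t_k^2)Z_k^2$. Add (\ref{E1}) to this, and then eliminate $Z_1^2$ by (\ref{E2}):
$$Q=2\big(r_1Z_1^2+r_2t_2^2Z_2^2+r_3Z_3^2\big)=\frac{2r_2}{t_1}\big(t_2s_3Z_2^2-r_3Z_3^2\big)=-\frac{2r_2r_3}{t_1}\,N .$$
In particular $N\ne0$, and (\ref{num}) becomes
$$f_b-f_a=s_1\,t_1^2r_1c_1\,\frac{\Pi}{N^2}.$$
On the other hand, (\ref{wr}) and (\ref{ss}) give
$$\partial_yR=i\dot R=2it_1c_1\,\frac{Z_2Z_3\,(Z_2\dot Z_3-Z_3\dot Z_2)}{N^2}=2\,t_1^2r_1c_1\,\frac{\Pi}{N^2},$$
which proves the lemma.
\end{proof}

We can now state the theorem of Connes and Dubois-Violette \cite[Section 7]{CD}, with the original indices and without the genericity assumption.

\begin{theorem}\label{vol}
Let $0<\varphi_k<\varphi_\ell<\varphi_m<\frac\pi2$ for some cyclic permutation $(k,\ell,m)$ of $(1,2,3)$. For every $h\in C^\infty(F(0))$, and so for every central element $h$ of $\calb$ when $\sigma$ has infinite order,
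$$\langle\ch(U),\tau_h\rangle=6\pi\,\Omega\int_{F(0)}h\,dR ,$$
where
$$\Omega=\int_C\frac{Z_0\,dZ_k-Z_k\,dZ_0}{Z_\ell Z_m},\qquad
R=t_k\,\frac{Z_m^2}{Z_m^2+c_kZ_\ell^2},$$
and $c_k=\tan\varphi_\ell\,\cot(\varphi_k-\varphi_\ell)$.
\end{theorem}

\begin{proof}
We may take $(k,\ell,m)=(1,2,3)$, so that $\Omega=s_1\int_Cdx$. By Proposition \ref{pair} and Lemma \ref{inv} the pairing equals
$$12\pi\int_Cdx\,\int_{F(0)}h\,(f_b-f_a)\,dy .$$
By Lemma \ref{eval} the second integral is $\frac12s_1\int_{F(0)}h\,dR$.
\end{proof}

The proof also accounts for the shape of the formula. The period is the length of the circles along which the two area forms have constant difference. The denominator of $R$ is, up to a constant, the restriction to $F(0)$ of the hermitian form $\sum|X_\mu|^2$ which comes from the equation of the sphere.

\end{document}
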